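\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem*{ThA}{Theorem 0.1A}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Approximating Random Riemann Surfaces by Triangulations with One Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

How many equilateral triangles does it take to build a typical compact Riemann surface of large genus, up to bounded distortion? We show that the smallest number permitted by the Euler characteristic is enough.

A \emph{triangulation} $\cT$ is a gluing of $T$ oriented triangles into a closed connected oriented surface, with loops and multiple edges allowed. If it has genus $g$ and $v$ vertices, then $T=4g-4+2v\ge 4g-2$. As in \cite{BM}, let $S^O(\cT)$ be the cusped surface made of ideal hyperbolic triangles glued without shear, and let $S^C(\cT)$ be its conformal compactification. Gluing Euclidean equilateral triangles gives the same Riemann surface $S^C(\cT)$. For $X$ in the moduli space $\mathcal M_g$, let $N_T(X,\Delta)$ be the number of isomorphism classes of triangulations with $T$ triangles for which $S^C(\cT)$ is within Teichm\"uller distance $\Delta$ of $X$.

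Brooks and Makover \cite{BM} and Mirzakhani \cite{M1} asked how triangulated surfaces are distributed in $\mathcal M_g$ when $g$ is large. The best results we know are those of Vasudevan \cite{V}. She proves that
\begin{equation}\label{upper}
N_T(X,\Delta)\le C^{T+\Delta g}
\end{equation}
for a universal $C$, and that every surface in the thick part of $\mathcal M_g$ is within distance $1$ of one made of at most $Cg$ triangles. Her approximations use a number of vertices proportional to $g$. A random gluing, however, has only about $\log T$ vertices \cite{G}, so the Brooks--Makover model lives in the range $T=4g+O(\log g)$.

In that range the triangulated surfaces look very special. A surface with one vertex, for instance, is a regular hyperbolic $(12g-6)$-gon with angles $2\pi/3$ whose sides are glued in pairs. These are exactly the surfaces containing an embedded disc of the largest possible radius \cite{Ba}. We will nevertheless find them near every surface of the following kind.

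\begin{Def}
Let $0<\eps\le 1/10$, let $\pi:\HH\to X=\Gamma\backslash\HH$ be a closed hyperbolic surface of genus $g$, and put $R_0=\eps\log g$. Let $\cA\subset\HH$ be the union of the lines that cover closed geodesics of length at most $R_0$. We call $X$ \emph{$\eps$-good} if its systole and its first eigenvalue $\lambda_1$ are at least $\eps$, and distinct lines of $\cA$ are at least $R_0$ apart.
\end{Def}

A subset of $X$ is \emph{$d$-dense} if every point is within distance $d$ of it. The core of the paper is the following statement, proved in \S\S3--5.

\begin{Th}\label{disc}
For every $\eps$ there is an $L$ with this property. If $X$ is $\eps$-good, there are an orientation-preserving $L$-bi-Lipschitz diffeomorphism $F:\HH\to\HH$ and a round disc $B\subset\HH$ such that $\pi\circ F$ is injective on $B$ and $\pi F(B)$ is $L$-dense in $X$.
\end{Th}

From it we deduce, in \S\S1--2:

\begin{Th}\label{main}
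For every $\eps$ and every $a\ge4$ there are constants $\Delta$ and $g_0$ such that, for every $\eps$-good surface $X$ of genus $g$:
\begin{description}
\item{(a)} $X$ is within Teichm\"uller distance $\Delta$ of $S^C(\cT)$, for some triangulation $\cT$ with one vertex;
\item{(b)} if $g\ge g_0$, then $N_T(X,\Delta)\ge 2^g$ for every even $T$ with $4g-2\le T\le ag$.
\end{description}
\end{Th}

Now choose $X$ according to the Weil--Petersson probability measure. Mirzakhani \cite{M2} showed that the systole is less than $\eps$ with probability comparable to $\eps^2$, and that $\lambda_1$ exceeds a positive universal constant with probability tending to $1$. By Monk and Thomas \cite{MT}, with probability tending to $1$ the closed geodesics of length less than $\frac18\log g$ have disjoint embedded collars of width at least $\frac18\log g$. So, for small $\eps$, the surface is $\eps$-good with probability $1-O(\eps^2)-o(1)$. Together with \eqref{upper}, this gives:

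\begin{Cor}\label{wp}
For every $\delta>0$ and $a\ge4$ there are $\Delta$ and $C$ such that, for all large $g$, a Weil--Petersson random surface $X$ satisfies, with probability at least $1-\delta$,
$$2^g\le N_T(X,\Delta)\le C^g\qquad\text{for all even $T$ with } 4g-2\le T\le ag .$$
\end{Cor}

Thus triangulated surfaces are well distributed over most of moduli space, in the sense of \cite{V}, throughout the Brooks--Makover range. Theorem \ref{main} also applies to every family with a uniform spectral gap and logarithmic systole, such as the congruence surfaces of \cite{BS}.

The number $4g-2$ cannot be lowered. A bound on the systole alone would not suffice in (a): surfaces with one vertex have diameter $O(\log g)$, while the thick part contains surfaces of diameter comparable to $g$. Nor can $\Delta$ be independent of $\delta$ in Corollary \ref{wp}, since the systole of a surface with one vertex is bounded below by Brooks' comparison theorem \cite{Br}. Like those of \cite{V}, our counts are accurate only up to exponential factors. We do not prove the stronger statement that the two probability measures can be coupled at bounded distance.

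To construct $F$ we subdivide the circle at infinity repeatedly, which makes a distorted disc grow from its center. The spectral gap and Hall's marriage theorem spread the new parts of the disc thinly over $X$. The local lemma then leaves each part with boundedly many obstacles, and it can steer around these. The use of Hall's theorem to exploit expansion is familiar from Whyte \cite{W}, and Kun \cite{K} uses the local lemma to build Lipschitz subgraphs of expanders.

\section{Dense Discs and Cusps}

In this section we derive Theorem \ref{main}(a) from Theorem \ref{disc}. For bounded $g$ the claim follows from Mumford compactness, so we take $g$ large. We use the standard fact that a $K$-quasiconformal self-map of $\HH$ and its inverse are uniformly continuous, with a modulus depending only on $K$. In particular they are quasi-isometries.

The first lemma is a version of the Penner--Sullivan theorem on pinched lambda lengths \cite{P}.

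\begin{Lm}\label{pinched}
Let $Y$ be a finite-area hyperbolic surface with one cusp, having an embedded horoball neighborhood that is $d$-dense. Then $Y$ is $K(d)$-quasiconformal to $S^O(\cT)$ for a triangulation $\cT$ with one vertex.
\end{Lm}

\begin{proof}
The lifts of the horoball have disjoint interiors. The dual of their Voronoi decomposition is a decomposition of $Y$ into ideal polygons \cite{EP}. The horoballs at the vertices of a polygon are all within $d$ of one Voronoi vertex. Add diagonals to get an ideal triangulation $\cT$, and shrink the horoball by $d+1$. The part of each edge outside the horoball now has length in $[2d+2,4d+2]$.

If these lengths are $l_1,l_2,l_3$ in some triangle, its horocyclic arcs have lengths $e^{(l_i-l_j-l_k)/2}\in[e^{-3d-1},e^{-1}]$. So the triangle consists of three sectors $\{0\le x\le h,\ y\ge1\}$, with $h$ in this interval, and a hexagon from a compact family. Cut each triangle of $S^O(\cT)$ in the same way, with $h=1/2$. Map sectors to sectors by $(x,y)\mapsto(x/2h,y)$. Map hexagons to hexagons by uniformly bi-Lipschitz maps that are linear in arc length on each side. These maps agree along the edges.
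\end{proof}

\begin{Lm}\label{cusp}
Let $F,B,L$ be as in Theorem \ref{disc}, with $g$ large in terms of $L$. Then $X$ is $L^2$-quasiconformal to a surface $X'$ with a point $p$ such that $Y=X'-\{p\}$ satisfies the hypothesis of Lemma \ref{pinched}, with $d=d(L)$.
\end{Lm}

\begin{proof}
In this proof, constants depend on $L$. Obtain $X'$ by changing the conformal structure on $\pi F(B)$ so that $\pi F$ becomes conformal on $B$. Let $p$ be the image of the center. In the disc model write
$$B=\{|\zeta|<e^{-2\pi/\nu}\},\qquad \zeta=e^{2\pi i w/\nu},\qquad w=x+iy,$$
so that $B-\{0\}=\{y>1\}/(w\sim w+\nu)$. Since $\pi F(B)$ is $L$-dense, $\nu$ is large. Let $B'=\{y\ge2\}\cup\{0\}$. The circles $\partial B$ and $\partial B'$ are at a hyperbolic distance between $1/2$ and $1$.

The map $\pi F:\HH\to X'$ lifts to an $L^4$-quasiconformal map $\psi:\HH\to\HH$ that is conformal on $B$. For $w\in\partial B'$, the image of the disc of radius $1/2$ about $w$ contains a disc of radius $c>0$ about $\psi(w)$. The Schwarz lemma, applied to $\psi^{-1}$, shows that the hyperbolic metric of $X'$ is at least $c|dw|$ on $\partial B'$. The hyperbolic metric of $Y$ is larger still.

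Lift the inclusion $B-\{0\}\subset Y$ to a univalent map $\varphi$ from $\{y>1\}$ to the upper half-plane, normalized by $\varphi(w+\nu)=\varphi(w)+\nu$. We have just seen that
\begin{equation}\label{dens}
|\varphi'|\ge c\,\im\varphi\quad\text{on } y=2 .
\end{equation}
The Schwarz lemma also gives $\im\varphi\ge y-1$.

The function $\im\varphi-y$ extends harmonically to $B$, so its maximum on $B'$ is attained at a point $w_0$ with $y=2$. There $\varphi'(w_0)$ is real and at most $1$. It is positive, because $\varphi(w_0)$ is a highest point of the curve $\varphi(\{y=2\})$, and $\varphi(\{y>2\})$ is the region above that curve. By \eqref{dens}, $\im\varphi\le C$ on $y=2$. Hence the horoball $\{\im z>C\}$ lies in $\varphi(\{y>2\})$, and projects to an embedded cusp neighborhood. Every point of $\varphi(\{y\ge2\})$ is within $\log C$ of it.

Any other point of $Y$ is joined to $\pi F(B')$ by a shortest path in $X'$ of bounded length. This path stays at distance at least $1$ from $p$. There the metric of $Y$ is at most $\coth(1/2)$ times that of $X'$, by the Schwarz lemma once more. So the cusp neighborhood is $d(L)$-dense.
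\end{proof}

A quasiconformal map $Y\to S^O(\cT)$ extends over the puncture, and Theorem \ref{main}(a) follows.

\section{Good Surfaces}

From now on $X$ is $\eps$-good and $g$ is large. The letters $c,C$ denote positive constants that depend only on $\eps$ and may change from line to line. We write $|E|$ for area, and put
$$X_r=\{x\in X:\dist(x,\pi\cA)\ge r\}.$$

We need four facts from hyperbolic geometry.
\begin{description}
\item{(H1)} If the angle at $x$ between $y$ and $z$ is at least $\phi$, then
$$\dist(y,z)\ge \dist(x,y)+\dist(x,z)-2\log(1/\phi)-C.$$
\item{(H2)} A geodesic segment lies within $C\log(2+l)$ of any path of length $l$ joining its endpoints \cite[III.H.1.6]{BH}.
\item{(H3)} A noncontractible loop in $X$ of length $l\le R_0$ comes within $\log(2l/\eps)$ of $\pi\cA$.
\item{(H4)} Let $Z\subset\HH$ be a line, or a union of segments with a common point. If $\dist(x,Z)\ge k+s$, then the $k$-neighborhood of $Z$ has angular diameter at most $Ce^{-s}$ as seen from $x$.
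\end{description}
The first is the law of cosines. The third holds because projection to an axis from distance $u$ contracts lengths by $\cosh u$. The fourth holds because neighborhoods of segments and lines are convex.

We use the Lov\'asz local lemma \cite{AS} in the following form. Suppose each of finitely many events is determined by some of a family of independent random variables. Suppose also that, for each event, the probabilities of the events sharing a variable with it (itself included) sum to at most $1/4$. Then with positive probability none of the events occurs.

For $f$ on $X$, let $P_Kf(x)$ be the average of $f\circ\pi$ over the ball of radius $K$ about a lift of $x$. Spherical functions with eigenvalue at least $\eps$ are bounded by $Ce^{-\eps u}$ at distance $u$. So $P_K$ has norm at most $Ce^{-\eps K}$ on functions of mean zero. By Chebyshev's inequality, for $E\subset X$,
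\begin{equation}\label{mix}
\Bigl|\Bigl\{x:\bigl|P_K1_E(x)-|E|/|X|\bigr|\ge\theta\Bigr\}\Bigr|\le C\theta^{-2}e^{-2\eps K}|E| .
\end{equation}
In particular $X$ has diameter at most $C\log g$.

Divide $X$ into \emph{tiles}, the Voronoi cells of a maximal $\eps/2$-separated set. They have diameter at most $1$ and area between $c$ and $C$, and a ball of radius $u$ meets at most $Ce^u$ of them. The \emph{load} of a weighted family of points of $\HH$ or $X$ is the largest total weight that projects into one tile. A \emph{$(K,\theta)$-move} at $x\in\HH$, where $K\ge1$, is a finite set whose $1$-neighborhood covers at least a fraction $\theta$ of the ball of radius $K$ about $x$.

\begin{Lm}\label{hall}
Let $x_i$ be finitely many points with weights $w_i$, of load at most $S$ and total weight $W$. Let $O_i$ be a $(K,\theta)$-move at $x_i$. Then each $w_i$ can be distributed over $O_i$ so that the resulting family has load at most
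$$C\theta^{-2}\bigl(e^{-2\eps K}S+W/g\bigr).$$
\end{Lm}

\begin{proof}
Let $I$ be a set of indices, and suppose the sets $\pi O_i$, $i\in I$, meet $n$ tiles. By the weighted form of Hall's theorem, it suffices to show that $\sum_Iw_i$ is at most $n$ times the stated bound.

Let $E$ be the $1$-neighborhood of these tiles, so that $|E|\le Cn$. We have $P_{K+1}1_E\ge c\theta$ on every tile containing some $\pi x_i$ with $i\in I$. If $|E|\ge c\theta|X|/2$, then $\sum_Iw_i\le W\le C\theta^{-1}nW/g$. Otherwise \eqref{mix} shows that there are at most $C\theta^{-2}e^{-2\eps K}n$ such tiles, and each carries weight at most $S$.
\end{proof}

To count triangulations, we need to know that $X$ has few approximate symmetries.

\begin{Lm}\label{sym}
Fix $K$ and let $p\in X$. The $K$-quasiconformal self-maps of $(X,p)$ fall into $e^{o(g)}$ isotopy classes relative to $p$.
\end{Lm}

\begin{proof}
Constants here may also depend on $K$. Choose $\delta$ so that all these maps send points within $\delta$ to points within $\eps/10$. Let $c_0$ be small. Let $N$ consist of a maximal $c_0R_0$-separated subset of $X_{R_0/10}$ and a maximal $\delta$-separated subset of its complement.

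By (H3), the injectivity radius on $X_{R_0/10}$ is at least $R_0/20$. Since the $R_0/2$-neighborhoods of the lines of $\cA$ are disjoint, the $1$-neighborhood of the complement has area at most $Cge^{-2R_0/5}$. Hence $\#N\le g^{1-c}$.

Record the images of the points of $N$ to within $\eps/20$. There are $(Cg)^{\#N}=e^{o(g)}$ possible records. Suppose $f$ and $f'$ have the same record. Off $X_{R_0/10}$ we have $\dist(fx,f'x)<\eps/2$. On $X_{R_0/10}$ we have $\dist(fx,f'x)\le Cc_0R_0+C$, while the injectivity radius at $fx$ is at least $cR_0$. For small $c_0$, the distance $\dist(fx,f'x)$ is thus everywhere less than the injectivity radius at $fx$. So $f$ and $f'$ are homotopic relative to $p$, and hence isotopic relative to $p$ \cite{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b), given (a)]
Pull back the triangulation $\cT$ of (a) to $X$, and call its vertex $p$. No triangle is glued to itself, since that would create a vertex of degree one. The dual cubic graph has $6g-3$ edges and no loops, so it has a matching with at least $(6g-3)/5$ edges.

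Flip the edges of $\cT$ dual to any subset of the matching. On the equilateral surfaces this is realized by an affine map of each affected rhombus, so the conformal structure moves a bounded distance. The triangulations obtained are pairwise non-isotopic relative to $p$. An isomorphism between two of them gives a $C$-quasiconformal self-map of $(X,p)$ carrying one to the other. By Lemma \ref{sym}, they represent at least $2^{6g/5-o(g)}\ge2^g$ isomorphism classes.

For larger $T$, repeatedly divide a triangle into three by inserting a vertex. Every even $T\le ag$ is reached in $O(\log a)$ rounds, if a round divides each current triangle at most once. Each round moves the conformal structure a bounded distance. The original edges are exactly the loops of the result, so non-isomorphic triangulations remain non-isomorphic.
\end{proof}

\section{Discs and Partitions of the Circle}

Choose $o\in\HH$ with $\dist(o,\cA)\ge R_0/10$, and give the circle at infinity the visual metric from $o$, of total length $1$. The \emph{center} $z_J$ of an arc $J$ is the point at distance $\log(1/|J|)$ from $o$ in the direction of the midpoint of $J$. A partition $\cP$ of the circle into half-open arcs has a \emph{star} and a \emph{height},
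$$D(\cP)=\bigcup_{J\in\cP}[o,z_J],\qquad t(\cP)=\log(g/\#\cP).$$

The following facts are elementary in the disc model.
\begin{description}
\item{(P1)} Every ray from $o$ to a point of $J$ passes within $C$ of $z_J$. So if $J'\subset J$, the path $[o,z_J]\cup[z_J,z_{J'}]$ is within Hausdorff distance $C$ of $[o,z_{J'}]$, and $\dist(z_J,z_{J'})\le\log(|J|/|J'|)+C$.
\item{(P2)} A unit ball contains at most $C$ centers of disjoint arcs.
\item{(P3)} If $J',J''\subset J$ are at least $\delta|J|$ apart and have lengths at most $c\delta|J|$, then the angle at $z_J$ between $z_{J'}$ and $z_{J''}$ is at least $c\delta$.
\end{description}

\begin{Def}
A refinement of a partition is a \emph{$\Lambda$-regular step} if
\begin{description}
\item{(a)} all arcs are cut into the same number (at least two) of \emph{children};
\item{(b)} each child is at least $1/\Lambda$ times as long as its parent;
\item{(c)} the two children adjacent to an old endpoint are equal fractions of their respective parents.
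\end{description}
A partition is \emph{$\Lambda$-regular} if it arises by such steps from the trivial partition, which has one arc.
\end{Def}

By induction, adjacent arcs of a $\Lambda$-regular partition have length ratio at most $\Lambda$.

Write $D=D(\cP)$. We call $\cP$ \emph{$r$-separated} if $\dist(D,\cA)\ge r$ and $\dist(D,\gamma D)\ge r$ for all $\gamma\ne1$ in $\Gamma$. We call it \emph{$d$-dense} if $\pi D$ is. By (H3), the trivial partition is $R_0/10$-separated. By (P1), every refinement of a $d$-dense partition is $(d+C)$-dense.

Theorem \ref{disc} can be put in the following form.

\begin{ThA}
There is $\Lambda=\Lambda(\eps)$, and for every $r$ there is $d=d(\eps,r)$, such that every $\eps$-good surface of sufficiently large genus has a $\Lambda$-regular partition that is $r$-separated and $d$-dense.
\end{ThA}

\begin{proof}[Proof of Theorem \ref{disc}, given Theorem 0.1A]
For bounded $g$ any small embedded disc will do. Otherwise let $\cP$ be the partition provided, with $n$ arcs. Let $h$ be the circle homeomorphism taking $n$ equal arcs affinely, in order, to the arcs of $\cP$.

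Continue subdividing by bisection. We obtain $\Lambda$-regular partitions $\cP_k$, each the image under $h$ of a partition into $n_k$ equal arcs, with $2\le n_{k+1}/n_k\le\Lambda$. Given adjacent arcs of equal length $s$, take the first $k$ with $1/n_k\le s/2$. Each contains one of the $n_k$ equal arcs, and together they meet at most $4\Lambda+2$ consecutive ones. So their images have comparable lengths. Thus $h$ is quasisymmetric, with a constant depending only on $\Lambda$.

The Douady--Earle extension $F$ of $h$ is therefore an $L(\Lambda)$-bi-Lipschitz diffeomorphism \cite{DE}. By the Morse lemma, $F$ takes geodesics close to geodesics, and centers of triangles close to centers of triangles. An equilateral ideal triangle about $o$ shows that $F(o)$ is close to $o$. The triangle spanned by $o$ and the endpoints of one of the $n$ equal arcs $I$ shows that $F(z_I)$ is close to $z_{h(I)}$.

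Let $B$ be the disc of radius $\log n$ about $o$. It follows that $F(B)$ is within Hausdorff distance $C(\Lambda)$ of $D(\cP)$. Now take $r>2C(\Lambda)$.
\end{proof}

\section{Growth Without Collisions}

In this section we lower the height of a partition, while losing only a fixed factor in its separation. It is essential that this factor does not depend on the parameter $\beta$.

\begin{Lm}\label{grow}
Let $Q\ge4000/\eps$. For every $\beta\ge1$ there are $\Lambda$ and $r_*$ with the following property. Suppose $\cP$ is $r$-separated, where $r_*\le r\le R_0/10$, and
$$r\le t'\le t(\cP),\qquad t(\cP)-t'\le\min(\beta r,\ R_0/Q).$$
Then $\Lambda$-regular steps lead from $\cP$ to an $r/Q$-separated partition $\cP'$ with $t'\le t(\cP')\le t'+\log\Lambda$.
\end{Lm}

\begin{proof}
Put
$$R=\eps r/1000,\qquad m=\lceil20000\beta/\eps^2\rceil,\qquad M=m+5,\qquad V=C\log M,$$
where the last $C$ is large enough for the estimates below. Next choose a large integer $b$, and put
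$$K=(4/\eps)\log b,\qquad\Lambda=e^K,\qquad\tau=\lfloor(t(\cP)-t')/\log b\rfloor .$$
If $b$ is large in terms of $\beta$, we have
\begin{equation}\label{par}
V\le K,\qquad V\tau\le R/100,\qquad K\tau\le\min(4\beta r/\eps,\ R_0/1000).
\end{equation}
Finally, $r_*$ is large in terms of $b$.

We make $\tau$ steps of the following kind. Cut each arc $J$ into $M$ equal parts, and select one of the $M-2$ interior parts. In its middle third, at a multiple of $e^{-K}|J|$, place a \emph{cluster} of $b-M-1$ consecutive \emph{small} children of length $e^{-K}|J|$. The other $M-1$ parts and the two remaining pieces of the selected part are the \emph{large} children. Such a step is $\Lambda$-regular, with $b$ children per arc, so the final height is as required. The center of a large child is within $\log M+C\le V$ of $z_J$, and that of a small child is within $K+V$.

\medskip\noindent\emph{Step 1: a random tree of options.}
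We first choose a cluster in \emph{every} interior part, and postpone the selection. The arcs of $\cP$ are the \emph{roots}, or virtual arcs of generation $0$. Given a virtual arc of generation $j<\tau$, we choose $M-2$ random clusters. All children in the $M-2$ resulting subdivisions are virtual arcs of generation $j+1$. At most $3M$ of them are large, and there are at most $2Mb$ in all. So generation $j$ has at most $(2M)^jge^{-t'}$ arcs.

The \emph{rank} of a virtual arc is the number of small children in its line of descent. Consider the centers of all possible virtual arcs of generation $j$ and rank $k$, each weighted by the probability that it occurs. Let $S(j,k)$ be the load of this family. By separation and (P2), $S(0,0)\le C$.

For an arc $J$ and an interior part, the possible centers of the first small child form a $(K+C,c/M)$-move at $z_J$, by (P1) and (P2). For each $(j,k)$, proceeding by induction on $j$, apply Lemma \ref{hall} to all these moves. This gives a probability distribution for each cluster, and we sample from these distributions independently. In particular, the trees below different roots are independent.

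The centers in a cluster are within $2\log b+C$ of one another. Passing from the first small child to all of them therefore multiplies the load by at most $Cb^3$. Since $t'\ge r$, we get
$$S(j+1,k)\le CM^2S(j,k)+CM^3b^3\bigl(e^{-2\eps K}S(j,k-1)+(2M)^je^{-r}\bigr).$$
As $b^3\le e^{\eps K}$, induction gives
\begin{equation}\label{load}
S(j,k)\le e^{V(j+1)}\bigl(e^{-\eps Kk}+b^3e^{-r}\bigr).
\end{equation}

Call a virtual arc \emph{far} if its center is more than $r/4$ from the center of its root. By \eqref{par}, its rank then satisfies $Kk\ge r/5$. Say that a root \emph{visits} a tile if it has a far descendant whose center projects within $2R$ of the tile. By \eqref{load}, the expected number of roots visiting a given tile is at most
$$Ce^{2R}(\tau+1)^2e^{V(\tau+1)}\bigl(e^{-200R}+b^3e^{-r}\bigr)\le e^{-R}.$$
By independence, more than $m$ roots visit the tile with probability at most $e^{-mR}$. This event depends only on the roots within $2K\tau+2R$ of the tile. So it shares a root with at most $Ce^{4K\tau+4R}$ such events, and $4K\tau\le\frac45mR$. By the local lemma, we may fix all the clusters so that \emph{no tile is visited by more than $m$ roots}.

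\medskip\noindent\emph{Step 2: each arc has few obstacles.}
We now make the selections. This produces partitions $\cP_0=\cP,\cP_1,\dots,\cP_\tau$ consisting of virtual arcs. We will arrange that their stars $D_j$ satisfy
\begin{equation}\label{inv}
\dist(D_j,\gamma D_j)\ge R/2-2Vj\quad(\gamma\ne1),\qquad\dist(D_j,\cA)\ge50R-Vj .
\end{equation}
By \eqref{par}, these bounds are at least $R/4\ge r/Q$ and $49R$. So the lemma will follow.

Assume \eqref{inv} for some $j<\tau$, and let $J\in\cP_j$. The \emph{obstacles} of $J$ are the translates $\gamma D_j$, $\gamma\neq1$, within $R$ of $z_J$, and the lines of $\cA$ within $100R$ of $z_J$. There is at most one such line. We claim that there are at most $m+1$ such translates.

By (P1), every point of $D_j$ is within $K+C$ of $D_0$ or of the center of an arc of $\cP_1,\dots,\cP_j$. So if $\gamma D_j$ is an obstacle, there are two possibilities. The first is that $\gamma D_0$ comes within $r/4+2R<r/2$ of $z_J$, which happens for at most one $\gamma$. The second is that $\dist(\gamma z_I,z_J)\le2R$ for a far arc $I$ of $\cP_1,\dots,\cP_j$. The root of $I$ then visits the tile of $\pi z_J$.

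It remains to see that one root $I_0$ cannot serve two elements $\gamma\ne\gamma'$, through arcs $I$ and $I'$. If it did, the segments $[z_I,z_{I_0}]$, $[z_{I_0},z_{I'}]$ and $[\gamma'z_{I'},\gamma z_I]$ would project to a noncontractible loop. Its length would be at most $2K\tau+4R+C\le\min(R_0,C\beta r)$. It would lie within $2R+C$ of $\pi D_j$, and so at least $46R$ from $\pi\cA$. This contradicts (H3), and proves the claim.

\medskip\noindent\emph{Step 3: steering.}
By (H4) and \eqref{inv}, the $2K$-neighborhood of an obstacle has angular diameter at most $Ce^{2K-R/4}$ as seen from $z_J$. By (P3), the $M-2$ clusters are at angles at least $c/M$ from one another. So each of these neighborhoods comes within angle $c/3M$ of at most one cluster. Since $M-2>m+2$, we may select a cluster at angle at least $c/3M$ from all of them. Doing this for every $J$ defines $\cP_{j+1}$.

The star $D_{j+1}$ lies within $C$ of the union of $D_j$ and the segments $[z_J,z_{J'}]$ from parents to children. In particular it lies within $2K$ of $D_j$. Let $\gamma\ne1$, and let $z$ be within $2K$ of $\gamma D_j$. Then
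\begin{equation}\label{slow}
\dist(D_{j+1},z)\ge\min\bigl(\dist(D_j,z)-V,\ R-4K\bigr).
\end{equation}
Indeed, if $\gamma D_j$ is not an obstacle of $J$, the second bound holds for the segments leaving $z_J$. If it is an obstacle, the first bound holds for them: trivially for large children, and by (H1) for small ones.

Let $\sigma$ be the least distance from $D_j$ to its translates. Taking $z\in\gamma^{-1}D_j$ in \eqref{slow} gives
$$\dist(D_j,\gamma D_{j+1})\ge\min(\sigma-V,\ R-4K).$$
Taking $z\in\gamma D_{j+1}$ then gives
$$\dist(D_{j+1},\gamma D_{j+1})\ge\min(\sigma-2V,\ R-4K-V).$$
In the same way, $\dist(D_{j+1},\cA)\ge\min(\dist(D_j,\cA)-V,\ 100R-2K)$. This proves \eqref{inv} for $j+1$.
\end{proof}

\section{Dense Discs}

Growth alone may leave large regions of $X$ untouched. The next lemma sends branches of the star into those regions, at a small cost in height.

\begin{Lm}\label{route}
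There is $Q=Q(\eps)$ such that, for every $\beta\ge1$ and every sufficiently large $\Lambda$, there is $r_*$ with the following property. Suppose $\cP$ is $\Lambda$-regular, $r$-separated and $\beta r$-dense, with height $t$, where
$$r_*\le r\le R_0/10,\qquad r\le t\le\beta r .$$
Then $\cP$ has a $\Lambda$-regular refinement $\cP'$ that is $r/Q$-separated and $Qt$-dense, with $t(\cP')\ge t/2$.
\end{Lm}

\begin{proof}
Write $D=D(\cP)$.

\medskip\noindent\emph{Step 1: paths to the star.}
Let $K$ be a large constant depending only on $\eps$. A \emph{jump} is a geodesic segment of length at most $K$ with both ends in $X_{r/2}$. It lies in $X_{r/4}$. From a lift $x$ of a point of $X_{r/2}$, the ends of jumps fill at least $7/8$ of the ball of radius $K$. Indeed, at most one line of $\cA$ is within $r/2+K$ of $x$. By (H4) and (H1), at least $7/8$ of the ball is farther from that line than $x$ is.

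For $E\subset X_{r/2}$, let $E^+$ be the set reached from $E$ in one jump. Then $P_K1_{E^+}\ge7/8$ on $E$, and $P_K1_E\le1/8$ on $X_{r/2}-E^+$. By \eqref{mix},
$$|E^+|\ge\min(2|E|,|X|/4),\qquad\text{and}\qquad|X_{r/2}-E^+|\le Ce^{-2\eps K}g\ \text{ if }|E|\ge|X|/4 .$$
Here and in the next paragraph, the constant multiplying $e^{-2\eps K}$ is independent of $K$.

The $1$-neighborhood $E_0$ of $\pi D$ has area at least $ce^{-t}g$, by separation and (P2). So, for some $k\le Ct$, the set $U\subset X_{r/2}$ not reached from $E_0$ in $k$ jumps has area at most $Ce^{-2\eps K}g$. Let $G$ be the set reached in $k+1$ jumps. All jumps from a point of $X_{r/2}-G$ end in $U$, so $P_{K+1}1_U\ge c$ on the tile of that point. By Markov's inequality,
\begin{equation}\label{few}
X_{r/2}-G\ \text{ meets at most }\ Ce^{-2\eps K}g\ \text{ tiles.}
\end{equation}

Every point of $G$ is joined to $\pi D$ by a path in $X_{r/4}$ of length at most $s$, where $t\le s\le Ct$. We claim that every point of $X_{r/2}$ is so joined by a path of length at most $l$, where
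$$s\le l\le C\min(\beta r,\log g).$$
The bound $C\log g$ holds because the set reached from one point in $C\log g$ jumps has area at least $|X|/4$, and so meets $G$. This suffices if $\beta r>R_0/10$. Otherwise, move directly away from the nearest line of $\cA$ until its distance is at least $2\beta r$, and then take a shortest path to $\pi D$.

\medskip\noindent\emph{Step 2: disjoint routes.}
Start a walk at one point of $X_{r/2}$ in each tile that meets $X_{r/2}$. The walks make independent random jumps. A walk stops when it is in $G$, or at time $\lceil l\rceil$.

Let $S_k$ be the load of the positions at time $k$, weighted by their probabilities. Thus $S_0\le1$. Choose the jump distributions at time $k$ by Lemma \ref{hall}, applied to the positions outside $G$. The moves are finite $1$-dense subsets of the sets of ends of jumps. By \eqref{few}, $S_{k+1}\le Ce^{-2\eps K}S_k$, with $C$ independent of $K$. So for large $K$ we have $S_k\le e^{-10k}$.

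A walk that stops before time $\lceil s\rceil$ has no route. The \emph{route} of any other walk is its part from time $\lceil s\rceil$ on, followed by a path from Step 1 to $\pi D$. This last path has length at most $s$ if the walk stopped in $G$, and at most $l$ otherwise. Routes lie in $X_{r/4}$ and have length at most $Cl$. Whatever the outcome, $\pi D$ together with the initial points of the routes is $Ct$-dense, since $X_{r/2}$ is $r/2$-dense.

At most $Cle^u$ tiles are within distance $u$ of a given route. Conditionally on that route, the expected number of other routes coming within $r$ of it is therefore at most
$$Cl\bigl(e^{r+s}e^{-10s}+e^{r+l}e^{-10l}\bigr)\le C\beta re^{-8r}\le1/8 .$$
Apply the local lemma, with one event for each pair of walks. We may fix an outcome in which distinct routes are at least $r$ apart.

\medskip\noindent\emph{Step 3: straightening the routes.}
Let $\omega=c_1r$, for a small $c_1=c_1(\eps)$. Suppose two points of a route are joined by an arc of length at most $\omega$ that is not homotopic to the part of the route between them. Then we replace that part by the arc.

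As long as the route lies in $X_{r/5}$, the loop formed by the part and the arc lies in $X_{r/6}$ and has length at most $C\beta r$. By (H3), it is longer than $R_0$. So each replacement shortens the route by at least $R_0/2$. Since $l\le C\log g$, there are at most $C$ replacements. For small $c_1$, the route thus stays within $r/100$ of its original position. At the end, each lift of it is more than $\omega$ from its other lifts.

Discard the routes that start within $r/20$ of $\pi D$. Stop each remaining route when it first comes within $r/20$ of $\pi D$, and finish it by a shortest segment to $\pi D$. Lift it to a path $\alpha_y$ from a point $y\in\HH$ to $D$. Different paths $\alpha_y$ project at least $r/2$ apart. Each is at least $r/20$ from $\cA$ and from the translates $\gamma D$, $\gamma\ne1$.

Each $\alpha_y$ is also at least $\omega/2$ from its own translates. To see this, note that the final segments of $\alpha_y$ and $\gamma\alpha_y$ are far apart. The rest of $\gamma\alpha_y$ is at least $r/20$ from $D$. So a point of the final segment of $\alpha_y$ within $\omega/2$ of it would be within $\omega/2$ of the beginning of that segment, contrary to the result of the replacements.

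By (H2) and thinness of triangles, $[o,y]$ lies within $C\log(\beta r)$ of $D\cup\alpha_y$. Hence the set
$$D^+=D\cup\bigcup_y[o,y]$$
is at least $\omega/4$ from $\cA$ and from its own translates. Moreover, $\pi D^+$ is $Ct$-dense.

Let $\xi_y$ be the direction of $y$ from $o$, and let $J\in\cP$ contain $\xi_y$. Since $\dist(y,D)\ge r/20$, the segment $[o,y]$ has a point $u$ at distance $\log(1/|J|)+r/100$ from $o$. The neighbors of $J$ have length at least $|J|/\Lambda$, so $\dist(u,D)\ge r/100-\log\Lambda-C$. Thus $u$ is within $C\log(\beta r)$ of $\alpha_y$, and $z_J$ is within $r/10$ of $\alpha_y$. It follows that no arc of $\cP$ contains two of the directions $\xi_y$, and that
\begin{equation}\label{gap}
\dist(o,y)-\log(1/|J|)\le C\beta r .
\end{equation}

\medskip\noindent\emph{Step 4: following the routes.}
Let $\eta>0$ be small. Call an arc $J$ \emph{active} if it contains some $\xi_y$ with $\log(1/|J|)<\dist(o,y)$. Cut every arc into five children as follows. The children adjacent to an endpoint of an active arc, on both sides of it, have relative length $\eta$. Those adjacent to any other endpoint have relative length $1/5$. The rest of an inactive arc is cut into three equal pieces. The rest of an active arc is cut into three pieces of relative length at least $\eta$, so that the child containing $\xi_y$ has relative length at most $2\eta$. This step is $\Lambda$-regular if $\Lambda\ge1/\eta$.

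Repeat this step $\lfloor c_2\omega\rfloor$ times, with $c_2=c_2(\eps)$ small, and call the result $\cP'$. Its height is at least $t/2$. By \eqref{gap}, we may choose $\eta=\eta(\eps,\beta)$ so that no arc of $\cP'$ is active. By (P1), $D^+$ then lies within $C$ of $D(\cP')$. So $\cP'$ is $Ct$-dense.

Conversely, the center of an active arc is within $C$ of $D^+$. So the children of active arcs, and of their neighbors, have centers within $C\log\Lambda$ of $D^+$. Every other child is a fifth of its parent, and its center is within $C$ of its parent's. Hence all centers of $\cP'$ are within $C\log\Lambda+Cc_2\omega\le\omega/16$ of $D^+$. Since $D^+$ is star-shaped about $o$, the same holds for all of $D(\cP')$. Thus $\cP'$ is $\omega/8$-separated.
\end{proof}

\begin{proof}[Proof of Theorem 0.1A]
Fix $Q=Q(\eps)$ large enough for Lemmas \ref{grow} and \ref{route}, and such that $X$ has diameter at most $Q\log g$. Put
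$$N=\lceil2Q/\eps\rceil,\qquad A=10Q^{2N+2}/\eps,\qquad\beta=2AQ^4 .$$
Choose $\Lambda$ to serve in both lemmas for this $\beta$. Then choose $r_*\ge\log\Lambda$ to serve in both. We are free to enlarge $r_*$.

Let $r_j=Q^{-2j}R_0/10$. We construct $\Lambda$-regular partitions $\cP_j$, of heights $t_j$, such that
$$\cP_j\text{ is $r_j$-separated and $AQ^3r_j$-dense},\qquad r_j\le t_j\le Ar_j .$$
The trivial partition serves as $\cP_0$.

Given $\cP_j$ with $r_j\ge Qr_*$, apply Lemma \ref{grow} with $r=r_j$ and
$$t'=\max(r_j,\ t_j-R_0/Q).$$
The result satisfies the hypotheses of Lemma \ref{route} with $r=r_j/Q$. Let $\cP_{j+1}$ be the partition given by that lemma. It is $r_{j+1}$-separated. It is $Qt_j$-dense, and $Qt_j\le AQ^3r_{j+1}$. Its height is at least $r_j/2\ge r_{j+1}$.

It remains to bound the height from above. For large $g$,
$$t_{j+1}\le t'+\log\Lambda\le\max\bigl(2r_j,\ t_j-R_0/2Q\bigr).$$
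If $j\le N$, then $t_{j+1}\le\log g\le Ar_{j+1}$. If $j>N$, we iterate the inequality. Since $NR_0/2Q\ge\log g$, this gives $t_{j+1}\le2r_{j-N}\le Ar_{j+1}$.

Stop at the first $j$ with $r_j<Qr_*$. The partition $\cP_j$ is $r_*/Q$-separated and $AQ^4r_*$-dense. Since $r_*$ may be taken as large as we wish without changing $\Lambda$, this proves Theorem 0.1A, and with it Theorems \ref{disc} and \ref{main}.
\end{proof}

\end{document}
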